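# Stochastic Models of Polymerase Traffic with a Finite Pool

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how $N$ polymerases are shared between genes when elongation is described site by site. Each gene is a totally asymmetric simple exclusion process whose initiation rate depends on the number of free polymerases, and free polymerases can be sequestered. Two time scales are analyzed. On the time scale $t\mapsto Nt$, for all parameters and from any initial state, the free fraction converges to the solution of a scalar equation, which gives the transcription rate of every gene. On an open set of parameters, the copies of one gene carry macroscopic traffic jams. On the time scale $t\mapsto N^2t$, the lengths of these jams converge to a reflected Brownian motion in a polytope, and their equilibrium distribution is obtained explicitly. This proves the main macroscopic predictions of domain wall theory for exclusion processes with finite resources.

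**Contents.** 1. Introduction. 2. Stochastic Model. 3. A Gene with Prescribed Clocks. 4. Fluid Time Scale. 5. Diffusive Time Scale. Appendix A. The Feedback Term.

## 1. Introduction

The genes of a bacterium draw their polymerases from a common, limited stock, and the cell adapts to its environment by changing how this stock is shared. Fromion, Robert and Zaherddine [17] analyzed one mechanism for doing so, the sequestration of polymerases by 6S RNA. In their model a heavily transcribed gene is a single-server queue with finite capacity, so positions along the gene play no role.

In this paper the positions are kept. This leads to the standard model of molecular traffic with finite resources, which has been studied since 2008 by simulations and heuristics. We determine its long-time behavior rigorously.

### 1.1. A Description as a Particle System

A gene is a row of sites, each holding at most one particle. Particles enter on the left, hop to the right when the next site is empty, and return to a common pool when they leave. The larger the pool, the faster they enter. For a gene with a slow exit, there are three possibilities.

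a) The entrance is slower than the exit, and the gene is sparsely occupied.

b) The entrance is faster than the exit, and a jam fills the gene.

c) The two rates are equal, and a jam covers only the last part of the gene.

Case c) looks exceptional, but the feedback makes it robust: a growing jam depletes the pool, which slows down the entrance. When several copies of a gene are in case c), conservation of particles fixes only the total length of their jams. The main question is how this length is divided among the copies.

### 1.2. Biological Background

Dense polymerase traffic occurs on the genes of ribosomal RNAs during fast growth, see Klumpp and Hwa [20]. These genes come in several copies, seven in *E. coli*. The exclusion model was introduced for ribosomes by MacDonald, Gibbs and Pipkin [23], and our results apply equally to messenger RNAs competing for ribosomes.

### 1.3. Mathematical Models

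For one gene with *fixed* boundary rates, the phase diagram is known from Liggett [22] and Derrida et al. [10], and the hydrodynamic limit from Bahadoran [4]. In case c), the front of the jam is asymptotically uniform at equilibrium [28], and the mixing time is of order $N^2$ [11]. Domain wall theory [21] postulates that this front moves as a random walk. For the process on $\mathbb Z$, see [14, 15].

The finite pool was studied by Adams, Schmittmann and Zia [1]. Cook and Zia [7] found that it localizes a single jam. Cook, Zia and Schmittmann [9] found that two competing jams wander, and extended domain wall theory to describe this. Greulich et al. [19] treated mixed populations of genes and predicted a buffering effect. See also [8, 29]. Convergence to equilibrium has been proved for a deterministic mean-field version [25]. We know of no earlier rigorous treatment of the long-time behavior of the stochastic model.

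### 1.4. The Main Results

The formal statements are in Sections 4 and 5.

1) *Fluid time scale.* After a time of order $N$, the free fraction is close to a constant $f^*$, given by Relation (1) below. Gene $j$, with initiation rate $a_j(\cdot)$ and termination rate $\beta_j$, is transcribed at rate
$$\phi\big(\min(a_j(f^*),\beta_j,1/2)\big),\qquad \phi(\rho)=\rho(1-\rho).$$
See Theorem 11.

2) *Diffusive time scale.* If the genes in case c) are copies of one another, with arbitrary lengths and termination rates $\beta+b_j/N$, then the vector $y$ of the lengths of their jams converges to a Brownian motion with diffusion constant
$$D=\frac{\beta(1-\beta)}{1-2\beta}.$$
It is normally reflected in the polytope allowed by conservation. At equilibrium, the limiting density of $y$ is proportional to $\exp(-b\cdot y/D)$. See Theorem 16 and Corollary 17.

We do not treat extended particles, site-dependent elongation rates, or pools of bounded size. The second result does not cover the coincidence where genes with different kinetics are in case c) simultaneously.

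**Technical Challenges.** The invariant distribution is unknown. Moreover, over a time $N^2$, a bias of order $1/N$ in a current has a macroscopic effect, and this is exactly the effect of one polymerase on the initiation rates. The proofs have three ingredients:

- an exact representation of the content of a gene as a reflected process (Proposition 6);
- a maximum principle for the pool (Proposition 10);
- a cancellation, between copies, of the feedback terms of order $1/N$ (Appendix A).

Several tools are borrowed. Heights and backward paths come from [26, 16]. Placing a shock between two stationary processes is an idea of [15]. Lemma 3 is an open-boundary analogue of an identity of Rains [24] and of its use in [12], and its exponent agrees with the current generating function of [18].

### 1.5. Outline of the Paper

Section 2 introduces the model and an auxiliary model with prescribed boundary rates, which is analyzed in Section 3. Sections 4 and 5 treat the two time scales. The cancellation estimate is proved in the appendix.

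## 2. Stochastic Model

### 2.1. The Markov Process and its $Q$-Matrix

There are $J$ genes, and gene $j$ has $L_j$ sites. The state consists of the configurations $\eta_j\in\{0,1\}^{L_j}$, the number $F$ of free polymerases and the number $S$ of sequestered ones. If $Q_j=|\eta_j|$ is the number of polymerases on gene $j$, then
$$F+S+Q_1+\cdots+Q_J=N.$$

| Transition | Effect | Rate |
|---|---|---|
| Initiation | a free polymerase moves to site $1$ of gene $j$, if it is empty | $a_j(F/N)$ |
| Elongation | a polymerase moves from $x$ to $x+1$, if $x+1$ is empty | $1$ |
| Termination | a polymerase at site $L_j$ becomes free | $\beta_j^N$ |
| Sequestration | a free polymerase is sequestered | $\lambda F/N$ |
| Release | a sequestered polymerase becomes free | $\mu S/N$ |

The state where all polymerases are free can be reached from every state, so the invariant distribution is unique.

The last two transitions are a linear substitute for the 6S RNA mechanism. As in [17], they act on the time scale $Nt$ and lead to $S\approx\gamma F$. Here $\gamma=\lambda/\mu$ plays the role of $\rho_6/\rho_1$ in that paper. The case $\lambda=0$ is the model of [1, 9, 19].

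### 2.2. Scaling Assumptions

We assume that $L_j/N\to\ell_j\in(0,\infty)$, that $\lambda\ge0$ and $\mu>0$, and that $\beta_j^N=\beta_j+b_j/N$ with $\beta_j>0$ and $b_j\in\mathbb R$. Each $a_j$ is $C^2$ and strictly increasing on $\mathbb R_+$, with $a_j(0)=0$. Set
$$\varrho(\alpha,\beta)=\begin{cases}\alpha&\text{if }\alpha<\min(\beta,1/2),\\ 1-\beta&\text{if }\beta<\min(\alpha,1/2),\\ 1/2&\text{if }\min(\alpha,\beta)\ge1/2.\end{cases}$$
This function is undefined on the *coexistence line* $\alpha=\beta<1/2$, across which it jumps from $\beta$ to $1-\beta$.

Call $f$ a *threshold* if $a_j(f)=\beta_j<1/2$ for some $j$. Away from these finitely many values, let
$$\Phi(f)=(1+\gamma)f+\sum_{j}\ell_j\,\varrho(a_j(f),\beta_j).$$
The function $\Phi$ is strictly increasing, with $\Phi(0+)=0$ and $\Phi(1-)>1$. Hence there is a unique $f^*\in(0,1)$ such that
$$\Phi(f^*-)\le1\le\Phi(f^*+).\tag{1}$$

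**Definition 1.** The set of *critical* genes is $\mathcal K=\{j:a_j(f^*)=\beta_j<1/2\}$. The *reserve* is $r^*=1-\Phi(f^*-)$. The *jam length* of a critical gene is
$$y_j(t)=\frac{Q_j(t)-\beta_jL_j}{(1-2\beta_j)N}.$$

### 2.3. An Auxiliary Model

A *lane* is an exclusion process $\xi(x,t)$ on the sites $1,\dots,L$, driven by clocks attached to the bonds $0,\dots,L$. Bond $x$ joins $x$ to $x+1$, bond $0$ is the entrance and bond $L$ is the exit. When a bond rings, a particle crosses it if it can.

Inner bonds ring at the times of Poisson processes with rate $1$. The entrance carries a Poisson process with unit intensity on $\mathbb R_+^2$. The entrance clock with rate $\alpha(t)$, which may be random, keeps the times of the points $(t,z)$ with $z\le\alpha(t)$. The exit is treated in the same way.

All lanes attached to a gene use the same Poisson processes. The gene itself is the lane with rates $a_j(F(t-)/N)$ and $\beta_j^N$. Sequestration and release are constructed by the same thinning.

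Write $\xi\preceq\xi'$ on a time interval if $\xi\le\xi'$ at its start, the entrance rate of $\xi$ is at most that of $\xi'$, and its exit rate is at least that of $\xi'$. Then $\xi\le\xi'$ throughout. The map $\xi(x)\mapsto1-\xi(L+1-x)$ exchanges entrance and exit, and gives every statement a *dual*.

A *height* of $\xi$ is a function with $h(x-1,t)-h(x,t)=\xi(x,t)$, such that $h(x,\cdot)$ increases by one at each crossing of bond $x$. When bond $x$ rings,
$$h(x,t)=\min\big(h(x-1,t-),\,h(x+1,t-)+1\big),\tag{2}$$
where terms outside $\{0,\dots,L\}$ are omitted.

The *backward path* $\pi$ of $\xi$ from $(x,t)$ runs backward in time. It stays on a bond until this bond rings, and then moves to the neighbor achieving the minimum in (2), to the left in case of a tie. On an inner bond, it therefore moves to the right exactly when both adjacent sites are occupied.

**Lemma 2.** *Let $\pi$ be the backward path of $\xi$ from $(x,t)$, and let $\xi'$ be another lane, with height $h'$. A ring is called foreign if it is a ring of $\xi'$ but not of $\xi$.*

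*(a) The function $u\mapsto(h'-h)(\pi(u),u)$ is non-increasing on any interval where $\pi$ meets no foreign ring.*

*(b) If $\xi\preceq\xi'$, then until it reaches bond $0$, $\pi$ stays weakly to the left of the backward path of $\xi'$ from $(x,t)$.*

*(c) If $\xi'\preceq\xi$ have the same entrance clock and $\pi$ reaches bond $0$ without meeting a foreign ring, then $\xi=\xi'$ on $[1,x]$ at time $t$. If $\xi\preceq\xi'$ have the same exit clock and $\pi$ reaches bond $L$ without meeting a foreign ring, then $\xi=\xi'$ on $[x+1,L]$ at time $t$.*

*Proof.* (a) Every height satisfies $h'(x)\le\min(h'(x-1),h'(x+1)+1)$, whereas $h$ achieves equality at each step of $\pi$. Between steps, neither height changes along $\pi$.

(b) The two paths cannot cross without meeting. On a common inner bond, if $\pi$ moves to the right, so does the other path. At the exit, if the other path moves to the left, so does $\pi$.

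(c) In the first case, $H=h-h'$ is non-increasing in space. Every entry in $\xi$ is an entry in $\xi'$, so $H(0,\cdot)$ is non-increasing in time. If $\pi(u)=0$, then (a) gives $H(x,t)\ge H(0,u)\ge H(0,t)$. Hence $H(\cdot,t)$ is constant on $[0,x]$. In the second case, $H$ is non-decreasing in space, $H(L,\cdot)$ is non-increasing in time, and the argument is the same. ∎

**Notations.** An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-k})$ for every $k$, uniformly in the initial state. The constants $C,c>0$ do not depend on $N$.

## 3. A Gene with Prescribed Clocks

In this section $L/N$ converges to a positive constant.

### 3.1. Stationary Estimates

Let $\nu_\rho$ be the product Bernoulli measure with density $\rho$.

**Lemma 3.** *Let $\alpha,\rho\in(0,1)$, and let $I(t)$ count the entries of the lane with entrance rate $\alpha$, exit rate $1-\rho$ and initial law $\nu_\rho$. Then*
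$$\mathbb E\,e^{\theta I(t)}=e^{(\rho-\alpha)t}\qquad\text{for}\quad e^\theta=\frac{\rho(1-\alpha)}{\alpha(1-\rho)}.$$
*If $\alpha=\rho$, the lane is stationary. Uniformly in $L$, in $|s|\le1$, and in $\alpha,\rho$ in a compact subset of $(0,1)$,*
$$\mathbb E\,e^{s(I(t)-\phi(\rho)t)}\le\exp\big(C(s^2+(\alpha-\rho)^2)t\big).\tag{3}$$

*Proof.* Let $G_\theta$ be the $Q$-matrix with the off-diagonal entrance terms multiplied by $e^\theta$. The contributions to $(\nu_\rho G_\theta)(\xi)/\nu_\rho(\xi)$ are $\xi(1)-\alpha$ from the entrance, $\xi(L)-\xi(1)$ from the inner bonds, and $\rho-\xi(L)$ from the exit. Thus $\nu_\rho G_\theta=(\rho-\alpha)\nu_\rho$, which proves the first two assertions.

For (3), choose $\alpha'$ such that the pair $(\alpha',\rho)$ corresponds to $\theta=2s$. Then $\rho-\alpha'=2s\phi(\rho)+O(s^2)$. Changing the entrance rate from $\alpha$ to $\alpha'$ and using the Cauchy–Schwarz inequality gives
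$$\mathbb E\,e^{sI(t)}\le\exp\Big(\frac{t(\alpha-\alpha')^2}{2\alpha'}+\frac{t(\rho-\alpha')}2\Big),$$
and (3) follows. ∎

Let $\zeta^\rho$ be the stationary lane with rates $(\rho,1-\rho)$, and let $h^\rho$ be its height. We couple the initial states so that $\zeta^\rho\preceq\zeta^{\rho'}$ for $\rho\le\rho'$.

Fix $M,\delta>0$ and finitely many densities, which may depend on $N$ within a compact subset of $(0,1)$. W.o.p.,
$$\big|h^\rho(x,t)-h^\rho(x',s)-\phi(\rho)(t-s)+\rho(x-x')\big|\le\delta N\tag{4}$$
for all bonds $x,x'$ and all $0\le s\le t\le N^3$ with $t-s\le MN$. For integer times this follows from (3), Hoeffding's inequality and a union bound. It extends to all times because heights are non-decreasing in time.

The remaining arguments of this section are deterministic on the event (4), with $M$ large and then $\delta$ small. They therefore apply simultaneously to all lanes. We say that a conclusion holds *after relaxation* if there is an $M$ such that, w.o.p., it holds at every $t\le N^3$ for which the hypotheses hold throughout $[t-MN,t]$.

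### 3.2. Loss of Memory

**Lemma 4.** *Let $\rho<1/2$, and let $\pi$ be the backward path of $\zeta^\rho$ from $(x,t)$.*

*(a) If $\pi$ avoids bond $0$ during $[u,t]$, then*
$$(h^{1/2}-h^\rho)(x,t)\le(h^{1/2}-h^\rho)(\pi(u),u).$$

*(b) Let $\xi'\preceq\xi\preceq\zeta^\rho$ on $[s,t]$, where $\xi$ and $\xi'$ have the same entrance clock. Suppose that $\pi$ reaches bond $0$ during $[s,t]$. Suppose also that it does so before visiting bond $L$, or that $\xi$ and $\xi'$ have the same exit clock. Then $\xi=\xi'$ on $[1,x]$ at time $t$.*

*Proof.* The exit clock of $\zeta^{1/2}$ is contained in that of $\zeta^\rho$, so (a) follows from Lemma 2(a). By Lemma 2(b), the backward path of $\xi$ stays to the left of $\pi$ until it reaches bond $0$. Lemma 2(c) then gives (b). ∎

**Proposition 5 (Filling).** *Let $0<\rho<1/2$ and $\varepsilon>0$. If the entrance rate of $\xi$ is at least $\rho$, then $\xi\ge\zeta^\rho$ on $[1,(1-\varepsilon)L]$ after relaxation. This holds on all sites if, in addition, the exit rate is at most $1-\rho$.*

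*Proof.* Let $\xi'$ be empty at time $t-MN$. Give it entrance rate $\rho$, and exit rate equal to the maximum of $1-\rho$ and the exit rate of $\xi$. Then $\xi'\preceq\xi$ and $\xi'\preceq\zeta^\rho$.

Let $\pi$ be the backward path of $\zeta^\rho$ from $(x,t)$. As long as it avoids bond $0$, Lemma 4(a) and (4) give
$$\big(\tfrac14-\phi(\rho)\big)(t-u)+\big(\tfrac12-\rho\big)(\pi(u)-x)\le2\delta N.$$
For large $M$ this fails at $u=t-MN$, so $\pi$ reaches bond $0$. If $x\le(1-\varepsilon)L$ and $\delta$ is small, the inequality also excludes $\pi(u)=L$. By Lemma 4(b), $\xi'=\zeta^\rho$ on $[1,x]$.

Under the additional hypothesis, $\xi'$ and $\zeta^\rho$ have the same exit clock, and we can take $x=L$. ∎

### 3.3. A Reflection Problem

Let $0<\beta<1/2$. Consider three lanes
$$\xi^-\preceq\xi\preceq\xi^+=\zeta^{1-\beta},$$
where $\xi$ has the entrance clock of $\xi^-$ and the exit clock of $\xi^+$. Define four counting processes:

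- $I$ counts the entries of $\xi^-$, and $Y^{\rm in}$ counts those that are not entries of $\xi$;
- $O$ counts the exits of $\xi^+$, and $Y^{\rm out}$ counts those that are not exits of $\xi$.

Then
$$d|\xi|=dI-dO+dY^{\rm out}-dY^{\rm in}.\tag{5}$$

**Proposition 6 (Reflection).** *After relaxation, there is a bond $x_*(t)$ such that $\xi=\xi^-$ on $[1,x_*]$ and $\xi=\xi^+$ on $[x_*+1,L]$. Moreover, $Y^{\rm in}$ can jump only when $\xi=\xi^+$, and $Y^{\rm out}$ only when $\xi=\xi^-$.*

*Proof.* Let $s=t-MN$. Suppose that a backward path $\pi$ of $\xi$ from $(x,t)$ avoids both boundary bonds during $[s,t]$. Lemma 2(a), applied with $h'=h^{1/2}$, and (4) give
$$h(x,t)-h(\pi(s),s)\ge MN/4-L-\delta N.$$
On the other hand, exits of $\xi$ are exits of $\xi^+$, so the left side is at most $L+\phi(\beta)MN+\delta N$. This is impossible for large $M$.

Thus every backward path reaches a boundary bond. By Lemma 2(c), for each $x$, either $\xi=\xi^-$ on $[1,x]$, or $\xi=\xi^+$ on $[x+1,L]$. Let $x_*$ be the largest $x$ with the first property. If $x_*<L$, then $x_*+1$ has the second property. In addition $\xi(x_*+1)\ne\xi^-(x_*+1)$, so $\xi(x_*+1)=1=\xi^+(x_*+1)$. This proves the first assertion.

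A jump of $Y^{\rm in}$ requires $\xi(1)\ne\xi^-(1)$, which forces $x_*=0$. A jump of $Y^{\rm out}$ requires $\xi(L)\ne\xi^+(L)$, which forces $x_*=L$. ∎

So the content of a gene is exactly a queue, fed by $I$, served by $O$, and reflected at the levels $|\xi^-|$ and $|\xi^+|$. This is the precise form taken, in the spatial model, by the queueing description of [17].

**Proposition 7 (Draining).** *Let $0<\rho<\rho'<1/2$ and $\varepsilon>0$. If the entrance rate of $\xi$ is at most $\rho$ and its exit rate is at least $\rho'$, then $\xi\le\zeta^\rho$ on $[1,(1-\varepsilon)L]$ after relaxation.*

*Proof.* By monotonicity, we may assume that the rates are $(\rho,\rho')$. Proposition 5 and its dual give $\zeta^\rho\le\xi\le\zeta^{1-\rho'}$ on all sites after relaxation. From then on, Proposition 6 applies with these two lanes as $\xi^-$ and $\xi^+$.

If $Y^{\rm out}$ does not jump during $(u,t]$, then (4) and (5) give
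$$|\xi(t)|-|\xi(u)|\le-(\phi(\rho')-\phi(\rho))(t-u)+2\delta N.$$
Hence $Y^{\rm out}$ jumps in every time window of length $M'N$, for some constant $M'$. Taking for $u$ its last jump before $t$, we get $|\xi(t)|\le\rho L+3\delta N$.

Proposition 6 and (4) also give $|\xi(t)|\ge\rho L+(1-\rho-\rho')(L-x_*)-2\delta N$. Therefore $L-x_*\le\varepsilon L$ if $\delta$ is small. ∎

**Corollary 8.** *Let $\alpha,\beta>0$ be off the coexistence line, let $\varrho=\varrho(\alpha,\beta)$, and let $\varepsilon>0$ be small. If the rates of $\xi$ stay sufficiently close to $(\alpha,\beta)$, then after relaxation*
$$\zeta^{\varrho-\varepsilon}\le\xi\le\zeta^{\varrho+\varepsilon}\quad\text{on }[\varepsilon L+1,(1-\varepsilon)L].$$

*Proof.* If $\alpha<\min(\beta,1/2)$, use Proposition 5 with $\rho=\alpha-\varepsilon$ and Proposition 7 with $\rho=\alpha+\varepsilon$. The case $\beta<\min(\alpha,1/2)$ is dual. If $\min(\alpha,\beta)\ge1/2$, use Proposition 5 and its dual with $\rho=1/2-\varepsilon$. ∎

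## 4. Fluid Time Scale

### 4.1. A Coupling

The *frozen system at level $f$* consists of lanes with rates $(a_j(f),\beta_j^N)$, and of a queue $S'$ with arrival rate $\lambda f$ and departure rate $\mu S'/N$. It is built on the Poisson processes of the original system. Its *content* is the total number of particles in the lanes and in the queue.

If it starts above the original system, it stays above as long as $F\le fN$. If it starts below, it stays below as long as $F\ge fN$.

**Lemma 9.** *Let $f>0$ not be a threshold, and let $\delta>0$. There is an $M$ such that, if the frozen system is started at a deterministic time $s$ with $S'\le N$, then w.o.p. its content is within $\delta N$ of $N(\Phi(f)-f)$ throughout $[s+MN,N^3]$.*

*Proof.* For the lanes, use Corollary 8 and (4). The queue is an $M/M/\infty$ queue. At time $s+t$, it is the sum of a binomial variable with mean at most $Ne^{-\mu t/N}$ and a Poisson variable with mean $\gamma fN(1-e^{-\mu t/N})$. Chernoff bounds at integer times, and on the number of jumps per unit of time, complete the proof. ∎

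### 4.2. A Maximum Principle

**Proposition 10.** *For every $\varepsilon>0$ there is an $M$ such that, w.o.p., $|F(t)/N-f^*|\le\varepsilon$ for all $t\in[MN,N^3]$.*

*Proof.* Call $g$ an *eventual bound* if, for some $M$, w.o.p. $F\le gN$ on $[MN,N^3]$. Let $g^*\le1$ be the infimum of the eventual bounds, and suppose that $g^*>f^*$.

*The pool dips regularly.* Fix a non-threshold $f_1\in(f^*,g^*)$, so that $\Phi(f_1)>1$. Cut time into windows of length $M_1N$, and start a frozen system at level $f_1$ from the empty state at the beginning of each window. If $F>f_1N$ throughout a window, Lemma 9 shows that there are more than $N$ polymerases at its end, provided $M_1$ is large. Hence, w.o.p., every window contains a time at which $F\le f_1N$.

*The pool recovers slowly.* Set
$$C_1=\lambda+\sum_j\sup_{[0,2]}a_j',\qquad \kappa=(g^*-f_1)e^{-2C_1M_1},\qquad\delta=\kappa/12.$$
Choose a non-threshold $\bar f\in(g^*,g^*+\kappa/4)$. It is an eventual bound, valid from some time $M_2N$. At that time, start the frozen system at level $\bar f$ with full lanes and $S'=N$.

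Let $\Xi\ge0$ be the content of this system minus $N-F$. The process $\Xi$ can increase only at an entrance or sequestration ring that the original system does not share. These rings have total intensity at most $C_1(\bar f-F/N)$. By the exponential martingale inequality, w.o.p. their number in any interval of length at most $2M_1N$ exceeds its compensator by at most $\delta N$.

By Lemma 9, after a further time of order $N$, the frozen content varies by at most $2\delta N$. From then on, the non-negative function $G(v)=\bar f-F(Nv)/N$ satisfies
$$G(u)\le G(t)+C_1\int_u^tG(v)\,dv+3\delta,\qquad t-2M_1\le u\le t.$$
Gronwall's lemma, applied backward from $t$, gives $G(t)\ge G(u)e^{-2C_1M_1}-3\delta$. Taking for $u$ the time of a dip, we get $G(t)\ge3\kappa/4$. So $g^*-\kappa/2$ is an eventual bound, which is a contradiction. Hence $g^*\le f^*$.

The lower bound is proved with all inequalities reversed. The dips are replaced by times at which $F\ge f_1N$, where $\Phi(f_1)<1$. The last frozen system is started empty, at a level slightly below the supremum of the eventual lower bounds. If this supremum is $0$, we use the level $0$, at which the frozen system stays empty. ∎

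### 4.3. Allocation of Polymerases

**Theorem 11 (Allocation Law).** *For every $\varepsilon>0$ there is an $M$ such that, w.o.p. and from any initial state, the following hold for all $t\in[MN,N^3]$.*

*(a) $|F(t)/N-f^*|\le\varepsilon$ and $|S(t)/N-\gamma f^*|\le\varepsilon$.*

*(b) If $j\notin\mathcal K$, then for all $x\le L_j$,*
$$\Big|\sum_{i\le x}\eta_j(i,t)-\varrho(a_j(f^*),\beta_j)\,x\Big|\le\varepsilon N.$$

*(c) If $j\in\mathcal K$, then $-\varepsilon\le y_j(t)\le\ell_j+\varepsilon$ and, for all $x\le L_j$,*
$$\Big|\sum_{i\le x}\eta_j(i,t)-\beta_jx-(1-2\beta_j)\big(x-L_j+Ny_j(t)\big)^+\Big|\le\varepsilon N.$$

*(d) $\big|\sum_{j\in\mathcal K}(1-2\beta_j)y_j(t)-r^*\big|\le\varepsilon$.*

*The same estimates hold w.o.p. under the invariant distribution. Under this distribution, the mean termination flux of gene $j$ converges to $\phi(\min(a_j(f^*),\beta_j,1/2))$.*

*Proof.* Assertion (a) follows from Proposition 10, by placing $S$ between two frozen queues. Assertion (b) follows from (a), Corollary 8 and (4).

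Let $j\in\mathcal K$, and let $\varepsilon'$ be small. Let $t_1$ be a deterministic time after which, w.o.p., $|a_j(F/N)-\beta_j|\le\varepsilon'$. Define two lanes:

- $\xi_j^-$ is empty at time $t_1$, and has the entrance clock of gene $j$ and exit rate $1-\beta_j$;
- $\xi_j^+=\zeta^{1-\beta_j^N}$.

Monotonicity, Proposition 5 and its dual give, on all sites and after relaxation,
$$\zeta^{\beta_j-\varepsilon'}\le\xi_j^-\le\zeta^{\beta_j+\varepsilon'},\qquad \xi_j^-\le\eta_j\le\xi_j^+.\tag{6}$$
Proposition 6 and (4) then yield (c). Assertion (d) follows from the conservation of polymerases. The invariant distribution is covered by taking it as the initial law.

At equilibrium the mean flux is the same across all bonds. It therefore equals the spatial average of $\mathbb E[\eta_j(x)(1-\eta_j(x+1))]$. By Corollary 8, a non-critical gene differs from a stationary Bernoulli lane on $O(\varepsilon N)$ sites. By (6) and Proposition 6, a critical gene differs on $O(\varepsilon' N)$ sites from two such lanes joined at $x_*$. The law of large numbers for partial sums gives the limit, since $\phi(\beta_j)=\phi(1-\beta_j)$. ∎

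Theorem 11 has a consequence for the efficiency of regulation. Suppose that $0<r^*<\sum_{j\in\mathcal K}(1-2\beta_j)\ell_j$, which is an open condition on $\gamma$ and the lengths. Increasing $\gamma$ then lowers $r^*$ but leaves $f^*$ unchanged. In this range, *sequestration has no first-order effect on the transcription rate of any gene*: it only shortens the jams. This is the buffering predicted in [19].

If there is a single critical gene, (d) localizes its jam, as predicted in [7].

## 5. Diffusive Time Scale

Throughout this section, we assume that there are at least two critical genes and that
$$a_j=a,\quad\beta_j=\beta\quad\text{for all }j\in\mathcal K,\qquad 0<r^*<(1-2\beta)\sum_{j\in\mathcal K}\ell_j.\tag{7}$$
The non-critical genes are arbitrary. Vectors are now indexed by $\mathcal K$. Let $\Pi$ be the orthogonal projection on $\{v:\sum v_j=0\}$, and set
$$\mathcal C=\Big\{y\in\prod_{j\in\mathcal K}[0,\ell_j]:\ (1-2\beta)\sum_{j\in\mathcal K}y_j=r^*\Big\},\qquad\sigma^2(\alpha)=\alpha(1-\alpha)(1-2\alpha).$$
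We fix $\bar\rho\in(\beta,1/2)$, and put $T=N^{1/20}$ and $m=\lceil T^2\rceil$.

### 5.1. Technical Lemmas

Given an entrance clock, a *fresh lane* is the lane on the sites $1,\dots,m$ that starts empty and has a closed exit. It depends only on the clocks of the bonds $0,\dots,m-1$.

**Lemma 12.** *W.o.p., every lane $\xi\preceq\zeta^{\bar\rho}$ on $[0,2T]$ has the same entries during $(T^{1/4},2T]$ as the fresh lane started at time $0$ with the same entrance clock.*

*Proof.* Let $H=h^{1/2}-h^{\bar\rho}$. By (3) at integer times, $H(1,t)>H(0,0)$ for all $t\ge T^{1/4}$, outside an event of probability $Ce^{-cT^{1/4}}$. Since $H$ is non-increasing in space, Lemma 4(a) shows that the backward path of $\zeta^{\bar\rho}$ from $(1,t)$ reaches bond $0$. By Lemma 4(b), $\xi$ agrees at site $1$ with the lane started empty with the same boundary clocks.

This last lane can differ from the fresh lane at site $1$ before time $2T$ only if the bonds $m-1,\dots,1$ ring in this order. The probability of this is at most $(2T)^{m-1}/(m-1)!$. ∎

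**Lemma 13.** *Let $\hat I$ count the entries of a fresh lane with constant rate $\alpha$. Uniformly for $\alpha$ in a compact subset of $(0,\bar\rho)$,*
$$\mathbb E\hat I(T)=\phi(\alpha)T+O(T^{1/4}),\qquad\operatorname{Var}\hat I(T)=(\sigma^2(\alpha)+o(1))T.$$

*Proof.* We may assume that $\alpha$ converges to some $\alpha_\infty$. For fixed $z\in\mathbb R$, choose $\rho$ in Lemma 3 so that $\theta=z/\sqrt T$. Then
$$\rho=\alpha+\phi(\alpha)\theta+\tfrac12\sigma^2(\alpha)\theta^2+O(\theta^3).$$
Let $I^z$ be the corresponding number of entries, and let $V^z=(I^z(T)-\phi(\alpha)T)/\sqrt T$. Lemma 3 gives $\mathbb Ee^{zV^z}\to e^{z^2\sigma^2(\alpha_\infty)/2}$. By (3), each exponential moment of $V^z$ stays bounded.

By Lemma 12, $I^z(T)-\hat I(T)=O(T^{1/4})$ in $L^2$. In particular $V^z-V^0\to0$ in probability. Hence $\mathbb Ee^{zV^0}\to e^{z^2\sigma^2(\alpha_\infty)/2}$ for every $z$, and the variance of $V^0$ converges to $\sigma^2(\alpha_\infty)$. Finally $\mathbb EV^0=0$ by stationarity. ∎

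### 5.2. Block Estimates

Define $\xi_j^\pm$ as in (6), with $t_1=N^{5/4}$, and take $t_N=N^{3/2}$ as the new origin of time. Let $I,O,Y^{\rm in},Y^{\rm out}$ be the vectors of the counting processes in (5), started from $0$.

By Theorem 11, Proposition 6 and a diagonal argument, there is a sequence $\varepsilon_N\to0$ such that, w.o.p. and up to time $N^3/2$:

- $|F/N-f^*|\le\varepsilon_N$, $\operatorname{dist}(y,\mathcal C)\le\varepsilon_N$, and $\xi_j^-\le\zeta^{\bar\rho}$ on each critical gene;
- $Y_j^{\rm out}$ jumps only when $y_j\le\varepsilon_N$;
- $Y_j^{\rm in}$ jumps only when $y_j\ge\ell_j-\varepsilon_N$.

Let $\mathcal F_n$ be the history up to time $nT$, and let $\Delta_n$ denote an increment over $(nT,(n+1)T]$. Set
$$U_n=\Pi\Big(\Delta_nI-\Delta_nO+T\big(\phi(\beta_j^N)\big)_j\Big),\qquad g_n=\mathbb E(U_n\mid\mathcal F_n),\qquad e_n=\mathbb E(U_{n+1}\mid\mathcal F_n).$$

Exceptional events are handled as follows. All increments over a block are bounded by Poisson variables with mean $CT$. Also, by Markov's inequality, if an event holds w.o.p., then w.o.p. its conditional probability given $\mathcal F_n$ is at least $1-N^{-10}$. Its complement therefore contributes $O(N^{-2})$ to the conditional expectations below.

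**Proposition 14.** *W.o.p., uniformly in $n\le N^{5/2}$:*

*(a) $|g_n|\le CT^{1/4}$;*

*(b) $\operatorname{Cov}(U_n\mid\mathcal F_n)=T\big(2\sigma^2(\beta)\Pi+o(1)\big)$;*

*(c) $\displaystyle|e_n|\le C\frac{T^{10}}{N^2}+C\frac{T^4}N\sum_{j\in\mathcal K}\mathbb E\big(\Delta_nY_j^{\rm in}+\Delta_{n+1}Y_j^{\rm in}\mid\mathcal F_n\big)$.*

*Proof.* Condition on $\mathcal F_n$, and let $\alpha_0=a(F(nT)/N)=\beta+o(1)$. W.o.p., $F$ changes by at most $T^2$ during the block. So the entrance clocks of the critical genes coincide with the clocks of constant rate $\alpha_0$, outside an event of probability $O(T^3/N)$.

By Lemma 12 and its dual, up to errors $O(T^{1/4})$ in $L^2$, we can replace each $\Delta_nI_j$ by the entries of a fresh lane with rate $\alpha_0$. Similarly, we can replace each $\Delta_nO_j$ by the dual quantity with rate $\beta_j^N$. These variables use disjoint sets of clocks, so they are independent.

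The entrance variables have a common mean, which $\Pi$ removes. Lemma 13 then gives (a) and (b). Assertion (c) is proved in Appendix A. ∎

### 5.3. Tightness Properties

Fix a point $q\in\mathcal C$ with $q_*:=\min_j\min(q_j,\ell_j-q_j)>0$, which is possible by (7). With $\nu=(1-2\beta)N$, define
$$x^N(t)=q+\Pi\big(y(N^2t)-q\big),\qquad w^N(t)=\frac{\Pi(I-O)(N^2t)}\nu,$$
$$k^N(t)=\frac{\Pi(Y^{\rm out}-Y^{\rm in})(N^2t)}\nu,\qquad\Lambda^N(t)=\frac1\nu\sum_{j\in\mathcal K}(Y_j^{\rm out}+Y_j^{\rm in})(N^2t).$$

W.o.p., on bounded time intervals, $|x^N(t)-y(N^2t)|\le\varepsilon_N$, and (5) reads $x^N=x^N(0)+w^N+k^N$. The properties listed in Section 5.2 give, for every $v\in\mathcal C$,
$$(x^N-v)\cdot dk^N\le2\varepsilon_N\,d\Lambda^N,\qquad(x^N-q)\cdot dk^N\le-(q_*-2\varepsilon_N)\,d\Lambda^N.\tag{8}$$

**Proposition 15.** *For each $t$, $\mathbb E\Lambda^N(t)$ is bounded in $N$. The processes $w^N$ converge in distribution to*
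$$w(t)=\sqrt{2D}\,\Pi W(t)-t\,\Pi b,\qquad D=\frac{\beta(1-\beta)}{1-2\beta},$$
*where $W$ is a standard Brownian motion, asymptotically independent of $\mathcal F_0$.*

*Proof.* The variables $Z_n=U_n-g_n+g_{n+1}-e_n$ are martingale differences. By Proposition 14(a) and (b), w.o.p. their conditional covariance is $T(2\sigma^2(\beta)\Pi+o(1))$. Their fourth moments are $O(T^4)$.

Put $s_n=nT/N^2$ and $\tilde x_n=x^N(s_n)+g_n/\nu$. Since $\phi'(\beta)=1-2\beta$,
$$\tilde x_{n+1}-\tilde x_n=\frac{Z_n+e_n}\nu-\frac T{N^2}\big(\Pi b+o(1)\big)+k^N(s_{n+1})-k^N(s_n).\tag{9}$$

Let $n_0=\lceil tN^2/T\rceil$, $A=\mathbb E\Lambda^N(s_{n_0})$ and $B=\mathbb E\sum_{n<n_0}|e_n|/\nu$. Proposition 14(c) gives
$$B\le o(1)(1+A).$$

Now expand $|\tilde x_{n+1}-q|^2-|\tilde x_n-q|^2$ using (9), take expectations, and sum over $n<n_0$. The terms are bounded as follows.

- The linear term in $Z_n$ has mean zero, and the squares of $Z_n/\nu$ contribute $O(1)$.
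- The drift contributes $O(1)$, and the terms in $e_n$ contribute $O(B)$.
- W.o.p., all processes move by $o(1)$ within a block. By (8), the terms in $k^N$ therefore contribute at most $-(2q_*-o(1))A+o(1)$.

Since $\tilde x_0$ is bounded, we obtain $(2q_*-o(1))A\le C(1+B)$. Hence $A$ is bounded and $B\to0$.

Consequently, $w^N(t)$ differs from $\nu^{-1}\sum_{n<tN^2/T}Z_n-t\,\Pi b$ by a process that vanishes in probability, uniformly on compact sets. The bracket of this martingale converges to
$$\frac{2\sigma^2(\beta)}{(1-2\beta)^2}\,t\,\Pi=2Dt\,\Pi.$$
The sum of the fourth moments of its increments is $O(T^3/N^2)$. The martingale central limit theorem [13, Section 7.1], applied conditionally on $\mathcal F_0$, completes the proof. ∎

### 5.4. Convergence to a Reflected Brownian Motion

We use the following result of Tanaka [27], in the affine hull of the convex set $\mathcal C$. For $y_0\in\mathcal C$ and a continuous path $w$ in the range of $\Pi$ with $w(0)=0$, there is a unique continuous pair $(\bar y,k)$ such that:

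- $\bar y=y_0+w+k$ takes its values in $\mathcal C$;
- $k(0)=0$, and $k$ has a locally finite variation, denoted by $|k|$;
- $(\bar y-v)\cdot dk\le0$ for every measurable path $v$ in $\mathcal C$.

When $w$ is the process of Proposition 15, $\bar y$ is the *normally reflected Brownian motion* in $\mathcal C$, with diffusion constant $D$ and drift $-\Pi b$.

**Theorem 16 (Brownian Traffic Jams).** *Assume (7), and let the initial states be arbitrary. In the original time, suppose that $y(t_N)$ converges in distribution to some $y_0$, where $t_N=N^{3/2}$. Then, for the convergence in distribution associated with the uniform norm on compact sets,*
$$\lim_{N\to\infty}\big(y(t_N+N^2t)\big)=\big(\bar y(t)\big),$$
*where $\bar y$ is the normally reflected Brownian motion in $\mathcal C$ with diffusion constant $D=\beta(1-\beta)/(1-2\beta)$, drift $-\Pi b$ and initial state $y_0$.*

*Proof.* By Proposition 15 and Skorohod's representation theorem, we may assume that $(x^N(0),w^N)$ converges almost surely to $(y_0,w)$, locally uniformly. Let $(\bar y,k)$ be the corresponding solution. The process
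$$E=x^N-\bar y-(w^N-w)=x^N(0)-y_0+k^N-k$$
has finite variation, so
$$|E(t)|^2\le|E(0)|^2+2\int_{(0,t]}E\cdot(dk^N-dk).$$

By (8), $\int(x^N-\bar y)\cdot dk^N\le2\varepsilon_N\Lambda^N(t)$. Since $x^N$ is within $\varepsilon_N$ of $\mathcal C$, the defining property of $k$ gives $\int(\bar y-x^N)\cdot dk\le\varepsilon_N|k|(t)$. Therefore, w.o.p.,
$$\sup_{s\le t}|E(s)|^2\le|E(0)|^2+\Big(4\varepsilon_N+2\sup_{s\le t}|w^N(s)-w(s)|\Big)\big(\Lambda^N(t)+|k|(t)\big).$$
The sequence $(\Lambda^N(t))$ is tight by Proposition 15, so the right side tends to $0$ in probability. The theorem is proved. ∎

The reflected process has generator $D\Delta-\Pi b\cdot\nabla$ with Neumann boundary conditions. On a bounded convex set, such a process has a unique invariant distribution, with density proportional to $e^{-b\cdot y/D}$, see [3, 5].

**Corollary 17 (Equilibrium).** *Assume (7). Under the invariant distribution, the vector of jam lengths converges in distribution to the law on $\mathcal C$ with density proportional to $\exp(-b\cdot y/D)$. If $\bar y$ has this law, the mean density profile of a critical gene $j$ converges weakly to*
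$$u\mapsto\beta+(1-2\beta)\,\mathbb P(\bar y_j>\ell_j-u),\qquad0\le u\le\ell_j.$$

*Proof.* By Theorem 11, these laws are tight and their limit points are supported by $\mathcal C$. By Theorem 16, every limit point is invariant for the reflected process, which identifies it. The profile follows from Theorem 11(c). ∎

When $b=0$, the limit is uniform on $\mathcal C$. Identical genes thus carry macroscopically different numbers of polymerases, although they are transcribed at the same rate. For two copies, the jam of the first is uniform on an interval, so the mean profile has a linear part, as found in [9]. Differences of order $1/N$ between termination rates are enough to tilt this distribution.

## Appendix A. The Feedback Term

We prove Proposition 14(c). Take $nT$ as the origin of time, condition on $\mathcal F_n$, and reset the counting processes to $0$.

By the dual of Lemma 12, the increment of $O_j$ over $(T,2T]$ coincides w.o.p. with a function of the clocks after time $0$. Its unconditional mean is $T\phi(\beta_j^N)$. Its conditional mean is therefore the same, up to $O(N^{-2})$.

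It remains to treat the entrances. Fix distinct $i,j\in\mathcal K$. Let $\Psi$ be the increment of $I_i-I_j$ over $(T,2T]$, and let $Y=Y_i^{\rm in}+Y_j^{\rm in}$. The coordinates of $\Pi\Delta_{n+1}I$ are averages of such differences, so it suffices to prove that
$$|\mathbb E\Psi|\le C\frac{T^{10}}{N^2}+C\frac{T^4}N\,\mathbb EY(2T).\tag{10}$$

### A.1. A Change of Measure

Let $\mathbb E_0$ refer to the system in which the entrance clocks of genes $i$ and $j$ keep the constant rate $\alpha_0=a(F(0)/N)>0$. We build it on the same Poisson processes, so that Lemma 12 applies to it. Let $\mathcal N$ count the rings of these two clocks, and let $\widetilde{\mathcal N}(s)=\mathcal N(s)-2\alpha_0s$.

By the likelihood formula for point processes [6, Chapter VI], the law of the original clocks on $[0,2T]$ has the density
$$\mathcal L=\exp\Big(\int_0^{2T}\log(1+\delta_s)\,d\mathcal N(s)-2\alpha_0\int_0^{2T}\delta_s\,ds\Big),\qquad\delta_s=\frac{a(F(s-)/N)}{\alpha_0}-1.$$

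Under both laws, w.o.p. at most $T^2$ entrance, exit, sequestration and release rings occur during $[0,2T]$. On this event, $|\Psi|\le T^2$, $|\delta_s|\le CT^2/N$, and the variation of $\widetilde{\mathcal N}$ is at most $CT^2$. Since $a$ is $C^2$, Taylor's formula gives
$$\mathcal L=1+\frac{c_0}N\int_0^{2T}\big(F(s-)-F(0)\big)\,d\widetilde{\mathcal N}(s)+O\Big(\frac{T^8}{N^2}\Big),$$
where $c_0=a'(F(0)/N)/\alpha_0$. Therefore
$$\mathbb E\Psi=\mathbb E_0\Psi+\frac{c_0}N\,\mathbb E_0\Big[\Psi\int_0^{2T}\big(F(s-)-F(0)\big)\,d\widetilde{\mathcal N}(s)\Big]+O\Big(\frac{T^{10}}{N^2}\Big).\tag{11}$$

### A.2. Exchanging the Two Entrances

Let $\hat I_i,\hat I_j$ count the entries of the fresh lanes started at time $0$. Let $\hat\Psi$ and $\check\Psi$ be the analogues of $\Psi$ for the fresh lanes started at times $0$ and $T/2$, respectively. By Lemma 12, w.o.p. $\Psi=\hat\Psi=\check\Psi$, and the adapted process
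$$K=I_i+I_j-\hat I_i-\hat I_j$$
is constant on $[T/2,2T]$.

Exchange the clocks of the bonds $0,\dots,m-1$ of the two genes, either from time $0$ on or from time $T/2$ on. Both exchanges preserve the law under $\mathbb E_0$, and both leave $\widetilde{\mathcal N}$ unchanged. The first changes the sign of $\hat\Psi$, and the second changes the sign of $\check\Psi$. In particular $\mathbb E_0\hat\Psi=0$.

Write
$$F(s)-F(0)=-(\hat I_i+\hat I_j)(s)-K(s)+R(s)+Y(s).$$
Here $R$ collects the exits of all genes, the entries of the other genes, and the net release from sequestration. We estimate the contribution of each of the four terms to (11).

1. The process $\hat I_i+\hat I_j$ is invariant under the first exchange. Its contribution vanishes once $\Psi$ is replaced by $\hat\Psi$.

2. The process $K(s)$ can be replaced by $K(s\wedge T/2)$, which is invariant under the second exchange. Its contribution vanishes once $\Psi$ is replaced by $\check\Psi$.

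3. Define $\hat R$ as $R$, but with all rates depending on $F$ frozen at time $0$, and with the bonds $0,\dots,m-1$ of genes $i$ and $j$ switched off. It does not depend on the exchanged clocks, so its contribution vanishes once $\Psi$ is replaced by $\hat\Psi$. Freezing the rates changes a ring with probability $O(T^3/N)$. Switching off the bonds affects the exits before time $2T$ only if at least $\min(L_i,L_j)-m$ consecutive bonds ring in order, and w.o.p. this does not happen. Replacing $R$ by $\hat R$ therefore costs $O(T^9/N^2)$ in (11).

4. The process $Y$ is non-decreasing, so its contribution is at most $CT^4N^{-1}\mathbb E_0Y(2T)+O(N^{-2})$. On the event of Section A.1 we have $\mathcal L\ge1/2$ for large $N$. Hence $\mathbb E_0Y(2T)\le2\,\mathbb EY(2T)+O(N^{-2})$.

Adding these estimates gives (10). Proposition 14 is proved. ∎
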